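\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{mtheorem}{Theorem}
\renewcommand{\themtheorem}{\Alph{mtheorem}}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\p}{\partial}
\newcommand{\pb}{\bar\partial}
\newcommand{\ddb}{i\partial\bar\partial}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}
\DeclareMathOperator{\Ric}{Ric}

\begin{document}

\title{Asymptotically conical solutions of the IIB system}
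\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The IIB system asks for a pluriclosed, conformally balanced Hermitian metric on a complex manifold with a holomorphic volume form. Foscolo--Garcia-Fernandez and Podest\`a--Raffero solved it on the smoothing of the conifold by reducing it to an ODE. We prove an existence and uniqueness theorem that needs neither symmetry nor smallness of the torsion. On a Stein asymptotically conical Calabi--Yau manifold of dimension at least $3$, every Aeppli class of decaying pluriclosed perturbations of the metric contains exactly one solution. If the manifold is not Stein, the same holds for the classes that are K\"ahler near its compact analytic subsets.

On Stein threefolds we determine the space of asymptotically conical solutions. This gives new families of complete non-K\"ahler Bismut--Hermitian--Einstein metrics with holonomy $\mathrm{SU}(3)$. It also shows that the known cohomogeneity one solutions on $T^*S^3$ are the only asymptotically conical ones.
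\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a complex $n$-fold with a holomorphic volume form $\Omega_0$. A Hermitian form $\omega$ on $M$ determines a function $\phi$, the \emph{dilaton}, by $e^{-2\phi}=|\Omega_0|_\omega$. We say that $\omega$ is a \emph{solution} of the IIB system if
\begin{equation}\label{eq:IIB}
dd^c\omega=0,\qquad d(e^{-2\phi}\omega^{n-1})=0 .
\end{equation}
For $n=3$ these are the equations of \cite{GMPT} for the $\mathrm{SU}(3)$--structure $(\omega,e^{2\phi}\Omega_0)$. Solutions are Bismut--Hermitian--Einstein metrics \cite{GJS} and steady solitons for the generalized Ricci flow \cite{GS}. On a compact manifold they are K\"ahler, so torsion can only appear on non-compact spaces.

Foscolo and Garcia-Fernandez \cite[Theorem A]{FG} constructed a family of complete non-K\"ahler solutions on the deformed conifold $T^*S^3$, confirming a prediction of Maldacena and Martelli \cite{MM}. The generic member is asymptotic to the Calabi--Yau cone metric of the conifold. Podest\`a and Raffero \cite{PR} obtained the same family independently, and showed that it exhausts the $\mathrm{SO}(4)$--invariant Bismut--Hermitian--Einstein metrics on this manifold. Both papers analyse an ODE. In the K\"ahler case the analogous explicit metric, due to Stenzel, is an instance of a general existence and uniqueness theorem; see \cite{CH} and the references there. Our purpose is to prove such a theorem for \eqref{eq:IIB}.

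Call a tensor \emph{decaying} if, for some $\epsilon>0$, its $k$-th derivatives are $O(r^{-\epsilon-k})$ for all $k\ge0$. Throughout, $(M,\omega_0,\Omega_0)$ is an \emph{asymptotically conical (AC) Calabi--Yau manifold} of dimension $n\geq3$. Thus $\omega_0$ is a complete K\"ahler form with $|\Omega_0|_{\omega_0}=1$, and the complement of a compact set is identified with the end of a Calabi--Yau cone $(C,\omega_C,\Omega_C)$ so that $\omega_0-\omega_C$ and $\Omega_0-\Omega_C$ are decaying. The cone $C=(0,\infty)\times\Sigma$ has smooth link $\Sigma$ and radius function $r$. Let $E\subset M$ be the union of the compact irreducible analytic subsets of positive dimension. This is a compact analytic set, and it is empty exactly when $M$ is Stein.

An \emph{AC solution} is a solution $\omega$ with $\omega-\omega_0$ decaying. It has a class $[\omega-\omega_0]$ in the following version of Aeppli cohomology:
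\[
\cA(M)=\frac{\{\gamma \text{ a decaying real $(1,1)$-form with } dd^c\gamma=0\}}{\{h^{1,1} : h \text{ a decaying exact real $2$-form}\}} .
\]

\begin{mtheorem}\label{thm:A}
Let $\gamma$ be a decaying real $(1,1)$-form with $dd^c\gamma=0$, such that $\omega_0+\gamma$ is a K\"ahler form on some neighbourhood of $E$. Then there is exactly one AC solution $\omega$ of the IIB system with $[\omega-\omega_0]=[\gamma]$.

In particular, if $M$ is Stein then $\omega\mapsto[\omega-\omega_0]$ is a bijection from the set of AC solutions onto $\cA(M)$.
\end{mtheorem}

In dimension $3$ the space $\cA(M)$ can be computed. Let $\cH(M)$ be the space of decaying real $(1,1)$-forms that are harmonic for $\omega_0$. Let $N\ge0$ be the dimension of the span of the homogeneous harmonic real $(1,1)$-forms on $C$ with rate in $(-2,0)$.

\begin{mtheorem}\label{thm:B}
Suppose that $n=3$ and that $M$ is Stein. Then the AC solutions are in natural bijection with the vector space $\cH(M)$, which has dimension $b_2(\Sigma)+N$. The K\"ahler solutions correspond to a linear subspace of dimension at most $b_2(M)$. If $C$ is not flat, the Bismut connection of every AC solution has holonomy $\mathrm{SU}(3)$.
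\end{mtheorem}

Non-K\"ahler solutions therefore exist whenever $b_2(\Sigma)>b_2(M)$. For example, the affine cubic $\{z_1^3+\dots+z_4^3=1\}\subset\C^4$ is an AC Calabi--Yau manifold \cite[\S5]{CH} with $b_2(M)=0$ and $b_2(\Sigma)=6$. It carries a family of complete solutions of dimension at least $6$, of which only $\omega_0$ is K\"ahler. Its cone has only a circle of symmetries, so no reduction to an ODE is available.

On the conifold itself we obtain a classification with no symmetry assumption.

\begin{mtheorem}\label{thm:C}
Let $M=\{z_1^2+\dots+z_4^2=1\}\simeq T^*S^3$, with an invariant holomorphic volume form $\Omega_0$ and the corresponding Stenzel metric $\omega_0$.
\begin{enumerate}
\item For every $\alpha'\in H^3(M;\R)\simeq\R$ and every $\phi_\infty\in\R$ there is exactly one solution $\omega$ such that $[d^c\omega]=\alpha'$ and $\omega-e^{4\phi_\infty/3}\omega_0$ is decaying. It is $\mathrm{SO}(4)$--invariant.
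\item For $\alpha'\neq0$ these are the solutions $\omega_p$, $p>p_*$, of \cite[Theorem A]{FG}. The asymptotic dilaton $p\mapsto\phi_\infty(p)$ maps $(p_*,\infty)$ bijectively onto $\R$.
\end{enumerate}
On a small resolution of the conifold, every AC solution is K\"ahler.
\end{mtheorem}

\begin{remark*}
When $M$ is not Stein, Theorem \ref{thm:A} falls short of the statement one would like, in which $\omega_0+\gamma$ is only assumed to be positive near $E$. We can neither prove nor disprove that statement. It does hold if $n=3$ and $E$ is a disjoint union of $(-1,-1)$-curves; see Section \ref{sec:discussion}.
\end{remark*}

The proof uses several earlier ideas. Garcia-Fernandez, Jordan and Streets \cite{GJS} interpreted the equations as a Hermitian--Einstein condition on a holomorphic Courant algebroid. We combine this with a singular barrier, as in Tsuji's work \cite{Tsuji}. The Bochner formula that gives openness is related to K.-H.~Lee's linear stability theorem \cite{Lee}. Uniqueness comes from running the continuity path backwards, as in Bando--Mabuchi \cite{BM}.

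The closest analytic work is Streets's recent paper \cite{Streets26} on the pluriclosed flow on compact K\"ahler manifolds, which proves convergence to a K\"ahler metric when $c_1=0$. Our estimate near $E$ adapts two of his ideas: splitting the potential into a bounded $1$-form and a function, and bounding the function by the square root of a logarithm. The main new step here is the uniform control at infinity, for which there is no scalar potential to work with.

\subsection*{Plan of the paper}
Section 2 collects the local identities satisfied by a solution. Section 3 treats the linearised equation. Section 4 contains the a priori estimates. Section 5 completes the proofs of the three theorems.

\section{The equations}

\subsection{Notation and curvature identities}
Write $\omega=ig_{j\bar k}dz^j\wedge d\bar z^k$, $\Delta=g^{j\bar k}\p_j\p_{\bar k}$ and $d^c=i(\pb-\p)$. Subharmonicity refers to $\Delta$ unless stated otherwise, and $\Delta_d$ denotes a Hodge Laplacian. In this section $\nabla$ is the Chern connection. Its torsion is $T_{jk\bar l}=\p_jg_{k\bar l}-\p_kg_{j\bar l}$, and $S_{j\bar k}=g^{p\bar q}R_{p\bar qj\bar k}$ is its second Ricci curvature. Repeated lower indices are summed in a unitary frame, and norms are summed over all indices.

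We have $e^{4\phi}=\omega^n/\omega_0^n$. The form $\chi=e^{-2\phi}\omega^{n-1}$ satisfies $\p\chi=\cE(\omega)\wedge\chi$, where
\[
\cE(\omega)_j=g^{k\bar l}T_{jk\bar l}-2\p_j\phi .
\]
So a pluriclosed metric is a solution if and only if $\cE(\omega)=0$. For a $(1,0)$-form $a$ put $\dv a=g^{j\bar k}\p_{\bar k}a_j$. From $d^2\chi=0$ we get, for every Hermitian metric,
\begin{equation}\label{eq:Bianchi}
\Imag\dv\cE(\omega)=0 .
\end{equation}

\begin{lemma}\label{lem:ident}
A solution satisfies
\[
S_{j\bar k}=T_{jp\bar q}\overline{T_{kp\bar q}},\qquad \nabla_lT_{jk\bar l}=0,\qquad 4\Delta\phi=-|T|^2,\qquad \Ric+2\operatorname{Hess}\phi\geq0 .
\]
The last inequality refers to the Levi-Civita connection. An AC solution has $\phi\ge0$.
\end{lemma}

\begin{proof}
Take coordinates in which $\Omega_0$ has constant coefficient and $g_{j\bar k}=\delta_{jk}$ at a given point. The equation $\cE=0$ reads $g^{p\bar q}\p_pg_{j\bar q}=\frac12\p_j\log\det g$. Differentiate this equation and its conjugate, and substitute in the traced pluriclosed condition
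\[
\p_p\p_{\bar p}g_{j\bar k}=\p_j\p_{\bar p}g_{p\bar k}+\p_p\p_{\bar k}g_{j\bar p}-\p_j\p_{\bar k}g_{p\bar p}.
\]
The derivatives of $\log\det g$ cancel, leaving
\[
\p_p\p_{\bar p}g_{j\bar k}=\p_pg_{j\bar q}\p_{\bar k}g_{q\bar p}+\p_jg_{p\bar q}\p_{\bar p}g_{q\bar k}-\p_jg_{p\bar q}\p_{\bar k}g_{q\bar p}.
\]
Since $S_{j\bar k}=-\p_p\p_{\bar p}g_{j\bar k}+\p_pg_{j\bar q}\p_{\bar p}g_{q\bar k}$, this is the first identity. Its trace is the third. Tracing $\p(\p\omega)=0$ gives $\nabla_lT_{jk\bar l}=\p_k\tau_j-\p_j\tau_k$ with $\tau_j=T_{jk\bar k}=2\p_j\phi$, which proves the second. The inequality follows from the soliton equation $\Ric+2\operatorname{Hess}\phi=\frac14H^2$, where $H=-d^c\omega$ \cite[Proposition 8.10]{GS}. Finally, for an AC solution $\phi$ is superharmonic and tends to zero at infinity.
\end{proof}

\subsection{Two operators on $(1,0)$-forms}
Every real $1$-form can be written as $\xi_a=i(\bar a-a)$ with $a$ of type $(1,0)$. Put $Da=(d\xi_a)^{1,1}$ and $\beta=\p a$, so that $(d\xi_a)^{2,0}=-i\beta$. If $\omega=\hat\omega+Da$ for a real $(1,1)$-form $\hat\omega$, then
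\begin{equation}\label{eq:gT}
g_{j\bar k}=\hat g_{j\bar k}+\p_{\bar k}a_j+\p_j\overline{a_k},\qquad T_{jk\bar l}=\hat T_{jk\bar l}+\p_{\bar l}\beta_{jk}.
\end{equation}
Note that $D\p f=2\ddb\Real f$. For real $s$, replacing $a$ by $a+i\p s$ adds $ds$ to $\xi_a$ and $\Delta s$ to $\Imag\dv a$. Define
\[
(La)_j=\nabla_k\nabla_{\bar k}a_j-T_{jk\bar l}\nabla_{\bar k}a_l,\qquad
(L'a)_j=\nabla_k\nabla_{\bar k}a_j+T_{jk\bar l}\overline{\nabla_{\bar l}a_k}.
\]

\begin{lemma}\label{lem:L}
Let $\omega$ be a Hermitian metric.
\begin{enumerate}
\item We have $g^{k\bar l}\p_{\bar l}\beta_{jk}=\p_j\dv a-(La)_j$. In particular $L\p f=\p\Delta f$.
\item The derivative of $\cE$ at $\omega$ in the direction $Da$ is $e=i\p\Imag\dv a-L'a$. If $\omega$ is K\"ahler and Ricci-flat, then $\xi_e=\frac12d^*d\xi_a$.
\item If $\omega$ is a solution and $P\in\{L,L'\}$, then $\Delta|a|^2\geq-2|Pa|\,|a|$.
\item If $\omega=\hat\omega+Da$ is a solution, then $|\beta|^2+4\phi$ is subharmonic wherever $d\hat\omega=0$.
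\end{enumerate}
\end{lemma}

\begin{proof}
For (1), take the trace of
\[
\p_{\bar l}\beta_{jk}=\nabla_j\nabla_{\bar l}a_k-\nabla_k\nabla_{\bar l}a_j+T_{jk\bar p}\nabla_{\bar l}a_p .
\]
By \eqref{eq:gT} and (1), the derivative in (2) is
\[
\p_j\dv a-(La)_j-T_{jk\bar l}\big(\nabla_{\bar k}a_l+\overline{\nabla_{\bar l}a_k}\big)-\p_j\Real\dv a=e_j .
\]
In the Ricci-flat K\"ahler case $L'=-\frac12\Delta_d$ and $d^*\xi_a=-2\Imag\dv a$, which gives the formula for $\xi_e$.

For (3), put $K_{kl}=T_{jk\bar l}\overline{a_j}$. The Bochner formula and Lemma \ref{lem:ident} give
\[
\Delta|a|^2=2\Real\langle\nabla_k\nabla_{\bar k}a,a\rangle+|\nabla^{1,0}a|^2+|\nabla^{0,1}a|^2+|K|^2 .
\]
Replacing $\nabla_k\nabla_{\bar k}a$ by $Pa$ changes the first term by at most $2|K|\,|\nabla^{0,1}a|$, which the last two terms absorb.

In (4) we have $\nabla_{\bar l}\beta_{jk}=T_{jk\bar l}$, hence $\nabla_l\nabla_{\bar l}\beta=0$. Since $S\geq0$, the Bochner formula gives $\Delta|\beta|^2\geq|T|^2=-4\Delta\phi$.
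\end{proof}

\subsection{The Hermitian--Einstein metric}
Let $\hat\omega$ be a pluriclosed real $(1,1)$-form and let $\omega=\hat\omega+Da$ be a solution. Following \cite{GJS}, let $\cQ$ be the bundle $T^{1,0}\oplus\Lambda^{1,0}$ with the holomorphic structure
\[
\p_{\bar l}(X^j,\eta_k)=\big(\p_{\bar l}X^j,\ \p_{\bar l}\eta_k+X^j\hat T_{jk\bar l}\big).
\]
It carries the two Hermitian metrics
\[
\hat G(X,\eta)=|X|_{\omega_0}^2+|\eta|_{\omega_0}^2,\qquad G(X,\eta)=|X|_\omega^2+|\eta-\iota_X\beta|_\omega^2 ,
\]
which have the same determinant. Put
\[
w=\tr_{\hat G}G,\qquad u=\tr_\omega\omega_0 .
\]
Then $w\geq u+\tr_{\omega_0}\omega\geq2n$. An upper bound for $w$ bounds $\omega$ from both sides and also bounds $\beta$.

\begin{lemma}\label{lem:HE}
The Chern curvature of $G$ has zero trace with respect to $\omega$. Consequently, if $\hat\Theta$ is the curvature of $\hat G$, then
\[
\Delta\log w\geq-\|g^{j\bar k}\hat\Theta_{j\bar k}\|,
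\]
where the norm is the operator norm of $\hat G$.
\end{lemma}

\begin{proof}
The first statement is due to \cite{GJS}; we recall the reason. By \eqref{eq:gT}, the map $(X,\eta)\mapsto(X,\eta-\iota_X\beta)$ identifies $(\cQ,G)$ with the orthogonal extension of $T^{1,0}$ by $\Lambda^{1,0}$ with second fundamental form $T$. The diagonal blocks of its traced curvature are given by $\pm(S_{j\bar k}-T_{jp\bar q}\overline{T_{kp\bar q}})$. The off-diagonal blocks are given by $\nabla_lT_{jk\bar l}$ and its adjoint. All of these vanish by Lemma \ref{lem:ident}.

The inequality is the Bochner formula for the identity map, regarded as a holomorphic section of $\operatorname{Hom}((\cQ,\hat G),(\cQ,G))$ with squared norm $w$.
\end{proof}

The next lemma is a local elliptic form of estimates in \cite{Streets16,GJS}.

\begin{lemma}\label{lem:reg}
Suppose that on a coordinate ball $w\leq\Lambda$, the metric $\omega_0$ is uniformly equivalent to the Euclidean one, and $\omega_0$ and $\hat T$ are bounded with all derivatives. Then on smaller balls all derivatives of $\omega$ and $\beta$ are bounded in terms of these data.
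\end{lemma}

\begin{proof}
Solve $\p_{\bar l}\hat\beta_{jk}=\hat T_{jk\bar l}$ with estimates, and use the holomorphic frame $(\p_j,-\iota_{\p_j}\hat\beta)$, $(0,dz^j)$ of $\cQ$. In this frame $G$ is a bounded matrix with $\det G=1$, and $(g^{j\bar k})$ is one of its blocks. It satisfies
\[
\Delta G=g^{j\bar k}\,\p_jG\,G^{-1}\p_{\bar k}G\geq0 .
\]
By $W^{2,p}$ and Schauder estimates it is enough to bound $\nabla G$. If there were no such bound, rescaling would give a bounded non-constant solution on $\C^n$.

For such a solution and a constant vector $V$, put $q(V)=\sup G(V)$. Then $q(V)-G(V)$ is a non-negative supersolution with infimum zero. By the weak Harnack inequality \cite[Theorem 9.22]{GT}, for each $\epsilon>0$ the set where it exceeds $\epsilon$ has density zero at infinity. So there are points $x_i$ with $G(x_i)(V)\to q(V)$ for all $V$ in a countable dense set, and hence for all $V$. Therefore $q$ is a Hermitian form with $\det q=1$ and $G\leq q$. This forces $G\equiv q$, a contradiction.
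\end{proof}

\section{Linear theory}

Extend $r$ to a smooth function $r\geq1$ on $M$ and put $B_R=\{r\leq R\}$. From now on $\nabla$, $d^*$ and weighted norms refer to $\omega_0$, or to $\omega_C$ on the cone. Let $C^{k,\mu}_\lambda$ and $C^\infty_\lambda$ be the usual weighted spaces of tensors that are $O(r^\lambda)$ with derivatives. Since $\Sigma$ has positive Ricci curvature, $b_1(\Sigma)=0$.

We use the theory of \cite{LM,Marshall} for an elliptic operator $P$ of order $m$ that is asymptotic to $d+d^*$ or to a Laplacian on $C$. The rates of the homogeneous solutions of the model operator are the \emph{exceptional weights}, and they form a discrete set.
\begin{enumerate}
\item[(W1)] If $\lambda$ is not exceptional, $P\colon C^{m,\mu}_\lambda\to C^{0,\mu}_{\lambda-m}$ is Fredholm. Its cokernel is dual to the kernel of $P^*$ at weight $m-2n-\lambda$. Its index is unchanged by deformations of $P$ with the same model. At an exceptional weight the index jumps by the dimension of the space of model solutions of that rate, including those with logarithms.
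\item[(W2)] If $\lambda$ is not exceptional, then $\|s\|_{C^{m,\mu}_\lambda}\leq C\|Ps\|_{C^{0,\mu}_{\lambda-m}}$ for all $s\in C^{m,\mu}_\lambda$ supported outside a fixed large ball.
\item[(W3)] Let $s\in C^\infty_\lambda$ and $Ps\in C^\infty_{\lambda'-m}$ near infinity, with $\lambda'<\lambda$ not exceptional. If $[\lambda',\lambda]$ contains no exceptional weight, then $s\in C^\infty_{\lambda'}$. On the cone itself this conclusion always holds after subtracting model solutions with rates in $(\lambda',\lambda]$.
\end{enumerate}
We also need two facts about harmonic forms.
\begin{enumerate}
\item[(H1)] On functions, $1$-forms and $(2,0)$-forms, $\Delta_d$ is the rough Laplacian of $\omega_0$. It has no exceptional weights in $(2-2n,0)$ and is an isomorphism for weights in this interval. Its model solutions of non-negative rate involve no logarithms.
\item[(H2)] A homogeneous harmonic $1$-form on $C$ with rate in $[0,1)$ is closed \cite[Lemma 2.17]{HS}. A harmonic $1$-form on $M$ that is $O(r^\lambda)$ for some $\lambda<1$ is closed \cite[Theorem 1.1]{Chiu}; see also \cite[\S3]{CH}.
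\end{enumerate}

Given $\gamma$, fix $\nu\in(0,1)$ so small that the following conditions hold. The tensors $\gamma$, $\omega_0-\omega_C$ and $\Omega_0-\Omega_C$ lie in $C^\infty_{-2\nu}$. The operator $d+d^*$ has no exceptional weight in $[-\nu,0)$. The Laplacian on $1$-forms has none in $[1-\nu,1)$. Put $\delta=1-\nu/2$. Then $\delta+1$ is not exceptional for the Laplacian on functions.

An exact $2$-form $h\in C^\infty_{-\lambda}$ with $0<\lambda<2$ has a primitive in $C^\infty_{1-\lambda}$, with estimates: take a primitive on a compact piece and integrate $h$ along rays. Since $b_1(\Sigma)=0$, a global primitive can also be chosen whose bounds on a shell $\{R\le r\le 2R\}$ depend only on the bounds for $h$ near that shell.

Let $\cS$ be the set of pairs $(t,h)$ such that $t\in[0,1]$, $h$ is a decaying exact real $2$-form, and
\[
\omega=\hat\omega_t+h^{1,1},\qquad\text{where }\hat\omega_t=\omega_0+t\gamma,
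\]
is a solution. The expression $\cE(\omega)$ is linear in $\nabla\omega$. So Lemma \ref{lem:L}(2) shows that, with $k=t\gamma+h^{1,1}$,
\begin{equation}\label{eq:Maxwell}
(d+d^*)h=t\,\ell(\nabla\gamma)+q(k)*\nabla k .
\end{equation}
Here $\ell$ is a parallel linear map, $q$ is smooth and $q(0)=0$. If $h\in C^\infty_{-\epsilon}$, then (W3) and \eqref{eq:Maxwell} give $h\in C^\infty_{-\min(2\epsilon,\nu)}$. Iterating, we find that $h\in C^\infty_{-\nu}$ for all $(t,h)\in\cS$.

\begin{prop}\label{prop:linear}
Let $Z$ be the space of closed $(1,0)$-forms in $C^{2,\mu}_\delta$. For every AC solution, $L'\colon C^{2,\mu}_\delta\to C^{0,\mu}_{\delta-2}$ is surjective with kernel $Z$.
\end{prop}

\begin{proof}
At every non-exceptional weight, $L'$ has the same index as the operator $L'_0=-\frac12\Delta_d$ of $\omega_0$. At weight $-1$ this index is zero by (H1), and $L'$ is injective by Lemma \ref{lem:L}(3) and the maximum principle. So $L'$ is surjective at weight $-1$, and then also at weight $\delta$ by (W1). The same holds for $L_0'$. Hence the two kernels at weight $\delta$ have the same dimension.

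Applying (H2) to real and imaginary parts gives $\ker L_0'=Z$. Elements of $Z$ are holomorphic, so $Z\subset\ker L'$. The two spaces are therefore equal.
\end{proof}

\section{A priori estimates}

\subsection{A plurisubharmonic barrier}

\begin{lemma}\label{lem:psi}
There is a function $\psi$ that is smooth on $M\setminus E$, tends to $-\infty$ along $E$, equals $\log r+r^{-\nu}$ for large $r$, and satisfies $\ddb\psi\geq c\,r^{-2-\nu}\omega_0$ with $c>0$. Moreover, there is a constant $A$ such that $\log w+A\psi$ is subharmonic on $M\setminus E$ for every $(t,h)\in\cS$.
\end{lemma}

\begin{proof}
For a tangent vector $X$ on the end, let $X^\perp$ be its component orthogonal to the complex line of $\p_r$. Put $\psi_0=\log r+r^{-\nu}$. On the cone, $\ddb\log r$ is a positive multiple of $r^{-2}|X^\perp|^2$, and
\[
\ddb r^{-\nu}=\nu^2r^{-\nu}\,i\p\log r\wedge\pb\log r-\nu r^{-\nu}\ddb\log r .
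\]
On $M$ these formulae hold up to $O(r^{-2-2\nu})$. So for large $r$,
\begin{equation}\label{eq:psi0}
(\psi_0)_{j\bar k}X^j\overline{X^k}\geq c\big(r^{-2}|X^\perp|^2+r^{-2-\nu}|X|^2\big).
\end{equation}
Composing $\psi_0$ with a convex function, we get a smooth plurisubharmonic function $\psi_1$ on $M$ that equals $\psi_0$ for large $r$. It is strictly plurisubharmonic outside a compact set. Thus $M$ is $1$-convex. By Col\c{t}oiu--Mihalache \cite{CM} it has a strongly plurisubharmonic exhaustion $\psi_2$ that equals $-\infty$ exactly on $E$ and is smooth elsewhere. Take $\psi=\psi_1+\epsilon\zeta\psi_2$, where $\zeta$ is a cut-off equal to $1$ on a large ball and $\epsilon$ is small.

The curvature of a K\"ahler cone vanishes on the complex line of $\p_r$, and $\hat T\in C^\infty_{-1-2\nu}$. Hence on the end
\[
\|\hat\Theta(X,\bar X)\|\leq C\big(r^{-2}|X^\perp|^2+r^{-2-2\nu}|X|^2\big).
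\]
By \eqref{eq:psi0} there is a constant $A$ with $\|\hat\Theta(X,\bar X)\|\leq A\psi_{j\bar k}X^j\overline{X^k}$ on all of $M\setminus E$. Sum over an $\omega$-unitary frame and apply Lemma \ref{lem:HE}.
\end{proof}

The maximum principle now gives, for all large $R$,
\begin{equation}\label{eq:Tsuji}
\log w\leq\max_{r=R}\log w+A\big(\psi|_{r=R}-\psi\big)\qquad\text{on }B_R .
\end{equation}

Let $\gamma$ be as in Theorem \ref{thm:A}. Let $\vartheta$ be a smooth convex function that is constant on $(-\infty,-l]$, has $\vartheta'>0$ on $(-l,\infty)$, and is the identity for large values. The form $\ddb\vartheta(\psi)$ is smooth, exact, non-negative, of rate $-2$, and positive on $\{\psi>-l\}$. Take $l$ large and add a large multiple of this form to $\gamma$. This does not change $[\gamma]$, and it makes $\omega_0+\gamma$ positive on all of $M$.

We may therefore assume that \emph{$\hat\omega_t$ is positive on $M$ and closed near $\overline U$ for all $t\in[0,1]$}, where $U$ is a fixed relatively compact neighbourhood of $E$. In the rest of this section all constants are independent of $(t,h)\in\cS$. Our goal is the following result.

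\begin{theorem}\label{thm:apriori}
For all $(t,h)\in\cS$ we have $w\leq C$ and $\|h\|_{C^k_{-\nu}}\leq C_k$ for every $k$.
\end{theorem}

\subsection{The estimate at infinity}
Fix a small $\epsilon_0>0$ and a large $R_0$. For $(t,h)\in\cS$ let $R(h)$ be the least $R\geq R_0$ such that
\begin{equation}\label{eq:scale}
|h|+r|\nabla h|+r^2|\nabla^2h|\leq\epsilon_0\qquad\text{on }\{r\geq R\}.
\end{equation}

\begin{lemma}\label{lem:decay}
If $\epsilon_0$ is small enough and $R_0$ is large enough, then with $R=R(h)$ we have $r^k|\nabla^kh|\leq C_k(r/R)^{-\nu}$ on $\{r\geq3R\}$.
\end{lemma}

\begin{proof}
Let $\zeta$ be a standard cut-off that vanishes for $r\leq R$ and equals $1$ for $r\geq2R$. Apply (W2) to $\zeta h$. By \eqref{eq:Maxwell} and \eqref{eq:scale},
\[
\|\zeta h\|_{C^{1,\mu}_{-\nu}}\leq CR^\nu+C(\epsilon_0+R_0^{-\nu})\|\zeta h\|_{C^{1,\mu}_{-\nu}} .
\]
The norm is finite, so the last term can be absorbed. Higher derivatives follow from Schauder estimates for \eqref{eq:Maxwell}.
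\end{proof}

\begin{prop}\label{prop:scale}
The radius $R(h)$ is bounded on $\cS$.
\end{prop}

\begin{proof}
Suppose that $R_i=R(h_i)\to\infty$. Rescale all $2$-forms by $R_i^{-2}$ and the radius by $R_i^{-1}$, keeping the same notation. On compact subsets of $C$, both $\omega_0$ and $\hat\omega_{t_i}$ converge smoothly to $\omega_C$, and the complex structures converge as well.

By \eqref{eq:scale} we have $w_i\leq C$ for $r\geq1$. By \eqref{eq:Tsuji} we have $w_i\leq Cr^{-A}$ for $R_0/R_i\leq r\leq1$. Lemma \ref{lem:reg} gives a subsequence along which $h_i\to h$ smoothly on compact subsets of $C$. The limit $\omega=\omega_C+h^{1,1}$ is a solution on $C$ with $\phi\geq0$. The form $h$ is exact, and it lies in $C^\infty_{-\nu}$ near infinity by Lemma \ref{lem:decay}. Equality holds in \eqref{eq:scale} at some point with $r=1$, so $h\neq0$. We will show that $h=0$.

\smallskip
\emph{Step 1: near infinity, $h=d\xi$ with $\xi\in C^\infty_\lambda$ for some $\lambda<1-n$.}
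Suppose that there is a primitive $\xi\in C^\infty_\lambda$ with $2-2n<\lambda<1$. This is true for $\lambda=1-\nu$. After increasing $\lambda$ by an arbitrarily small amount, we can add an exact form so that $d^*\xi=0$. Then \eqref{eq:Maxwell} gives $\Delta_d\xi=d^*h\in C^\infty_{2\lambda-3}$.

By (W3), (H1) and (H2), the form $\xi$ is the sum of a closed form and a form in $C^\infty_{\lambda'}$, for any $\lambda'>\max(2\lambda-1,2-2n)$. We discard the closed part. Each repetition almost doubles $1-\lambda$ until $\lambda$ is close to $2-2n$, which proves the claim.

\smallskip
\emph{Step 2: $\phi\equiv0$ and $\omega$ is K\"ahler.}
Write $h^{2,0}=-i\beta$. From $dh=0$ we get $d^c\omega=d(\beta+\bar\beta)$. The equation $d\chi=0$ therefore gives
\[
2\,d^c\phi\wedge\chi=(n-1)e^{-2\phi}\omega^{n-2}\wedge d(\beta+\bar\beta).
\]
Integrate over $\{r=s\}$ and move the derivative onto $e^{-2\phi}\omega^{n-2}$. By Step 1,
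\begin{equation}\label{eq:flux}
\int_{r=s}d^c\phi\wedge\chi=O\big(s^{2n-1}s^{\lambda-1}s^{\lambda-2}\big)\longrightarrow0\qquad\text{as }s\to\infty.
\end{equation}
Suppose that the non-negative superharmonic function $\phi$ is not identically zero. Then it is positive. Choose a regular value $c$ with $0<c<\min_{r=1}\phi$. The hypersurface $Y=\{r>1,\ \phi=c\}$ is compact and non-empty. Oriented as a boundary of $\{\phi\geq c\}$, it satisfies $\int_Yd^c\phi\wedge\chi<0$. Since $d(d^c\phi\wedge\chi)=dd^c\phi\wedge\chi\leq0$, the integral in \eqref{eq:flux} is at most this negative number for all large $s$. This is a contradiction. So $\phi\equiv0$, and $T=0$ by Lemma \ref{lem:ident}.

\smallskip
\emph{Step 3: no weighted volume concentrates at the vertex.}
Let $m_i=e^{-2\phi_i}\omega_i^n=\omega_i\wedge\chi_i$, a measure on $M$. We claim that for every $s>0$,
\begin{equation}\label{eq:noconc}
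m_i(B_s)\longrightarrow\int_{r\leq s}\omega_C^n .
\end{equation}
Since $m_i\to\omega_C^n$ on compact subsets of $C$, it is enough to show that $\limsup_im_i(B_\rho)\leq C\rho^n$ for small $\rho$.

Fix $s_0>1$ so large that $\{r=s_0\}$ has positive mean curvature for $\omega$. For large $i$, its mean curvature with respect to $(\omega_i,m_i)$ is then at least some $c>0$. Let $\varrho$ be the $\omega_i$-distance to this hypersurface inside $B_{s_0}$, and let $\Delta_{m_i}$ be the weighted Riemannian Laplacian. Along minimising normal geodesics, the Bochner formula and Lemma \ref{lem:ident} give
\[
\p_\varrho\Delta_{m_i}\varrho=-|\operatorname{Hess}\varrho|^2-(\Ric+2\operatorname{Hess}\phi_i)(\p_\varrho,\p_\varrho)\leq0 .
\]
As in the usual Laplacian comparison theorem, it follows that $\Delta_{m_i}\varrho\leq-c$ in the sense of distributions. Hence
\[
c\int\zeta\,dm_i\leq\int|d\zeta|_{\omega_i}\,dm_i
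\]
for every Lipschitz function $\zeta\geq0$ supported in the interior of $B_{s_0}$. Take $\zeta=\log2$ on $B_\rho$, $\zeta=\log(2\rho/r)$ for $\rho\leq r\leq2\rho$, and $\zeta=0$ elsewhere. Letting $i\to\infty$ and using Cauchy--Schwarz,
\[
\limsup_im_i(B_\rho)\leq C\rho^n\Big(\int_{\rho\leq r\leq2\rho}d\log r\wedge d^c\log r\wedge\omega^{n-1}\Big)^{1/2}.
\]
The integral equals $\int_\rho^{2\rho}I(s)\,ds/s$, where $I(s)=\int_{r=s}d^c\log r\wedge\omega^{n-1}$. The function $I$ is non-decreasing, because $\log r$ is plurisubharmonic on $C$ and $\omega^{n-1}$ is closed. So the integral stays bounded as $\rho\to0$. This proves \eqref{eq:noconc}.

\smallskip
\emph{Step 4: $\omega=\omega_C$.}
Write $h_i=d\xi_i$ on $M$ and integrate $h_i\wedge(\omega_0^{n-1}-\chi_i)$ over $B_s$. This gives
\[
\int_{B_s}\big(\omega_i\wedge\omega_0^{n-1}+\hat\omega_{t_i}\wedge\chi_i\big)=\int_{B_s}\hat\omega_{t_i}\wedge\omega_0^{n-1}+m_i(B_s)+\int_{r=s}\xi_i\wedge(\omega_0^{n-1}-\chi_i).
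\]
Since $b_1(\Sigma)=0$, the last term does not depend on the choice of primitive of $h_i$ on $\{r=s\}$. It therefore converges to the corresponding term for $\xi$. The integrand on the left is non-negative. By Fatou's lemma, \eqref{eq:noconc} and Step 1, for large $s$ we have
\[
\int_{r\leq s}\big(\omega\wedge\omega_C^{n-1}+\omega_C\wedge\omega^{n-1}-2\omega_C^n\big)\leq\int_{r=s}\xi\wedge(\omega_C^{n-1}-\omega^{n-1})=O(s^{2n-2+2\lambda}).
\]
The right-hand side tends to zero as $s\to\infty$. Let $x_j$ be the eigenvalues of $\omega$ relative to $\omega_C$. Since $\omega^n=\omega_C^n$, the integrand on the left is $\frac1n\sum_j(x_j+x_j^{-1}-2)\,\omega_C^n$, which is non-negative. Hence $\omega=\omega_C$.

\smallskip
\emph{Step 5: $\beta=0$.}
By \eqref{eq:gT} the form $\beta$ is holomorphic, so $\log|\beta|^2$ is subharmonic for the Ricci-flat metric $\omega_C$. It tends to $-\infty$ at infinity. Near the vertex it is at most $C+C|\log r|$, by the bound on $w_i$. Thus $\log|\beta|^2-r^{2-2n}$ is subharmonic and tends to $-\infty$ at both ends of $C$. The maximum principle gives $\beta=0$. So $h=0$, which is the desired contradiction.
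\end{proof}

Proposition \ref{prop:scale}, the inequality \eqref{eq:Tsuji}, and Lemmas \ref{lem:reg} and \ref{lem:decay} prove the estimates of Theorem \ref{thm:apriori} outside any neighbourhood of $E$. If $M$ is Stein, that theorem is proved.

\subsection{The estimate near the compact analytic set}\label{sec:E}
By Lemma \ref{lem:reg}, it remains to bound $y=\max_{\overline U}\log w$.

Lemma \ref{lem:L}(4) and the estimates on $\p U$ show that $0\leq\phi\leq C$ on $U$, and hence on $M$. In particular $u\geq ne^{-4\phi/n}\geq c>0$. The metrics $\omega$ approach $\omega_C$ uniformly at infinity. So we can fix $R$, with $\overline U\subset B_R$, such that $\Delta r^{-1}\leq0$ on $\{r\geq R\}$ for all of them.

\begin{lemma}\label{lem:barrier}
Let $v$ be a smooth function tending to zero at infinity. Suppose that $\Delta v\geq0$ outside $B_{2R}$ and $\Delta v\geq-\Lambda u$ on $B_{2R}$, where $\Lambda\ge0$. Then $v\leq C\Lambda(1+|\psi|)$ on $B_{2R}$.
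\end{lemma}

\begin{proof}
Let $m$ be the maximum of $\max(v,0)$ on $\{r=2R\}$. Comparison with $2Rm/r$ gives $v\leq m/2$ on $\{r=4R\}$. The function $v+C\Lambda\psi$ is subharmonic on $B_{4R}\setminus E$, so $v\leq m/2+C\Lambda(1+|\psi|)$ there. Evaluating on $\{r=2R\}$ gives $m\leq C\Lambda$.
\end{proof}

The following is an elliptic version of the decomposition in \cite[\S2]{Streets26}.

\begin{lemma}\label{lem:split}
On $U$ we can write $\omega=\hat\omega_t+Db+\ddb v$, where $|b|_\omega\leq C$ and $\Delta v\leq n-\tr_\omega\hat\omega_t$. Moreover, $v$ and $dv$ are uniformly bounded on compact subsets of $\overline U\setminus E$.
\end{lemma}

\begin{proof}
Write $h=d\xi_a$, with $a$ uniformly bounded in every $C^k$ on $\{R\leq r\leq2R\}$. Let $\zeta$ be a cut-off equal to $1$ on $B_R$ and supported in $B_{2R}$. The form $\tilde\omega=\omega-D(\zeta a)$ equals $\hat\omega_t$ on $B_R$, equals $\omega$ outside $B_{2R}$, and is uniformly bounded in every $C^k$. By \eqref{eq:gT} and Lemma \ref{lem:L}(1), the equation $\cE(\omega)=0$ becomes
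\[
L(\zeta a)=\p\big(\dv(\zeta a)-2\zeta\phi\big)+e,\qquad e_j=g^{k\bar l}\tilde T_{jk\bar l}-2\p_j\big((1-\zeta)\phi\big).
\]
The form $e$ vanishes on $U$, because $\hat\omega_t$ is closed there. It also vanishes outside $B_{2R}$. Hence it is uniformly bounded.

Solve $\Delta f=\dv(\zeta a)-2\zeta\phi$ with $f\in C^\infty_{-1}$ complex-valued. Put $b=\zeta a-\p f$ and $v=2\Real f$. Then
\[
\omega=\tilde\omega+Db+\ddb v,\qquad Lb=e,\qquad \Delta v=n-\tr_\omega\tilde\omega-4\zeta\phi .
\]
The function $\Delta v$ is supported in $B_{2R}$, and $|\Delta v|\leq Cu$. Lemma \ref{lem:barrier} applied to $\pm v$, followed by interior estimates, gives the bounds on $v$ and $dv$.

Let $m=\sup|b|_\omega$. By Lemma \ref{lem:L}(3), the function $|b|_\omega^2$ satisfies the hypotheses of Lemma \ref{lem:barrier} with $\Lambda=Cm$. It is subharmonic on $U$ and outside $B_{2R}$, so it attains its maximum on $B_{2R}\setminus U$. Therefore $m^2\leq Cm$.
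\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:apriori}]
We first bound $y$ in terms of $v$. On $U$ we have $\Delta\log w\geq-C_1u$ by Lemma \ref{lem:HE}. Choose $A_1$ with $A_1\hat\omega_t\geq(C_1+1)\omega_0$ for all $t$. By \cite[Theorem 2.1]{CH}, for any $\Lambda>0$ there is a smooth function $v_1$ such that $\omega_1=\omega_0+\ddb v_1$ is positive and $\omega_1^n=\Lambda^n\omega_0^n$ on $U$. Then
\[
\Delta(\log w-A_1v+v_1)\geq\tr_\omega\omega_1-A_1n\geq n\Lambda e^{-4\phi/n}-A_1n .
\]
The right-hand side is positive for a fixed large $\Lambda$. The maximum principle gives
\begin{equation}\label{eq:Yau}
y\leq C+A_1\sup_Uv .
\end{equation}

Next we bound $v$ in terms of $y$. In a chart, each point of $E$ is the centre of a small linear disc whose boundary avoids $E$. We translate these discs and use the compactness of $E$. This gives a neighbourhood $U'$ of $E$ in which every point $x$ is the centre of a holomorphic disc $\{|z|\leq1\}\to U$. The discs have uniformly bounded derivative, and their boundaries lie in a fixed compact subset of $U\setminus E$. On such a disc,
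\[
\omega=\hat\omega_t+d\xi_b+\ddb v=:\sigma\,dA ,
\]
where $dA$ is the Euclidean area form. We have $\sigma\leq Ce^y$. By Lemma \ref{lem:split}, the Euclidean norm of $\xi_b$ is at most $C\sqrt\sigma$, and Stokes' theorem gives $\int\sigma\,dA\leq C$. Since $\ddb v\geq-\hat\omega_t-d\xi_b$, Jensen's formula yields
\[
v(x)\leq C+\frac1\pi\int\log\frac1{|z|}\,d\xi_b\leq C+C\int\frac{\sqrt\sigma}{|z|}\,dA .
\]
The region $|z|\leq e^{-y}$ contributes at most $Ce^{-y/2}$ to the last integral. By Cauchy--Schwarz, the rest of the disc contributes at most $(2\pi y\int\sigma\,dA)^{1/2}$. On $U\setminus U'$ the function $v$ is already bounded. Hence $\sup_Uv\leq C+C\sqrt y$, and \eqref{eq:Yau} gives $y\leq C$.
\end{proof}

\section{Existence and classification}

\subsection{Proof of Theorem \ref{thm:A}}
By Theorem \ref{thm:apriori}, the set $\cS$ is compact in $[0,1]\times C^k_{-\nu/2}$ for every $k$. All these topologies therefore agree on $\cS$. We show that the projection $\cS\to[0,1]$ is a local homeomorphism.

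Fix $(t_1,h_1)\in\cS$, with solution $\omega_1$ and divergence $\dv_1$. For $t$ near $t_1$ and small $a\in C^{2,\mu}_\delta/Z$, put
\[
\Psi(t,a)=\cE\big(\omega_1+(t-t_1)\gamma+Da\big)-i\p\Imag\dv_1a\ \in\ C^{0,\mu}_{\delta-2}.
\]
By Lemma \ref{lem:L}(2), the derivative of $\Psi$ in $a$ at $(t_1,0)$ is $-L'$. This is an isomorphism by Proposition \ref{prop:linear}. So the zeros of $\Psi$ near $(t_1,0)$ form a graph $t\mapsto a(t)$, and $a(t)\in C^\infty_\delta$ by elliptic regularity.

At such a zero $\cE=i\p s$, where $s=\Imag\dv_1a$ is real and decaying. By \eqref{eq:Bianchi}, $s$ is harmonic for the new metric, so $s=0$. Thus $(t,h_1+d\xi_{a(t)})\in\cS$.

Conversely, let $(t,h)\in\cS$ be close to $(t_1,h_1)$. Then $h-h_1=d\xi_a$ with $a$ small in $C^{2,\mu}_\delta$. The scalar Laplacian of $\omega_1$ is surjective at weight $\delta+1$. So we can add a small form $i\p s$ to $a$ to arrange $\Imag\dv_1a=0$. Then $\Psi(t,a)=0$, and $a=a(t)$ modulo $Z$.

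It follows that $\cS\to[0,1]$ is a finite covering. It remains to show that the fibre over $t=0$ consists of the single point $h=0$. Let $(0,h)\in\cS$. By Lemma \ref{lem:L}(4), the function $|\beta|^2+4\phi$ is subharmonic on $M$. It is also non-negative and tends to zero at infinity. So $\beta=0$ and $\phi=0$. Hence $\omega=\omega_0+h$ is a Ricci-flat K\"ahler form, cohomologous to $\omega_0$, with $\omega-\omega_0$ decaying. The uniqueness theorem of Conlon--Hein \cite[\S3]{CH} gives $h=0$. The fibre over $t=1$ is therefore also a single point. \qed

\subsection{Proof of Theorem \ref{thm:B}}
Let $n=3$. In the next lemma $M$ need not be Stein.

\begin{lemma}\label{lem:Hodge}
Every element of $\cH(M)$ is pluriclosed, and the natural map $\cH(M)\to\cA(M)$ is an isomorphism. An AC solution is K\"ahler if and only if the harmonic representative of its class is closed. If $H^2_c(M;\R)=0$, then $\dim\cH(M)=b_2(\Sigma)+N$.
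\end{lemma}

\begin{proof}
Let $\gamma$ be a primitive coclosed real $(1,1)$-form on a K\"ahler threefold. Then $d\gamma$ is primitive, $*d\gamma=\pm d^c\gamma$, and so $\Delta_d\gamma=\pm*dd^c\gamma$. Thus $\gamma$ is harmonic if and only if it is pluriclosed. Elements of $\cH(M)$ are primitive and coclosed by (H1), hence pluriclosed.

Let $\cE'$ be the linearisation of $\cE$ at $\omega_0$. The equation $\cE'(\gamma)=0$ means
\begin{equation}\label{eq:lin}
d\big(2\gamma\wedge\omega_0-\tfrac12(\tr_{\omega_0}\gamma)\,\omega_0^2\big)=0 .
\end{equation}
Given a decaying pluriclosed $\gamma$, solve $L'a=\cE'(\gamma)$ using Proposition \ref{prop:linear}. Then $\gamma'=\gamma+Da$ satisfies $\cE'(\gamma')=i\p s$ with $s$ real and decaying. The linearisation of \eqref{eq:Bianchi} gives $s=0$. Applying $d^c$ to \eqref{eq:lin} shows that $\tr_{\omega_0}\gamma'$ is harmonic, hence zero. Then \eqref{eq:lin} says that $\gamma'$ is coclosed. So $\gamma'\in\cH(M)$, which proves surjectivity.

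Suppose that $Da\in\cH(M)$ with $d\xi_a$ decaying. Take $\nu$ small enough that we can choose $a\in C^\infty_\delta$ with $\Imag\dv a=0$. Since $\cE'(Da)=0$, we have $L'a=0$. So $a\in Z$ and $Da=0$, which proves injectivity.

A closed decaying $(1,1)$-form becomes primitive, and hence harmonic, after adding a suitable $\ddb f$. So the class of a K\"ahler solution has a closed harmonic representative. Conversely, if the class of a solution has a closed representative, then Lemma \ref{lem:L}(4) applies on all of $M$. It gives $\beta=0$, and so $T=0$.

Finally, suppose that $H^2_c(M;\R)=0$, and consider $\Delta_d$ on real $(1,1)$-forms. A harmonic form of rate less than $-2$ is closed, by integration by parts. Its class restricts to zero on $\Sigma$, so it is exact. By the injectivity just proved, it vanishes. By (W1), $\Delta_d$ is therefore surjective at non-exceptional weights above $-2$. Its indices at the weights $-2\pm\epsilon$ are opposite.

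A homogeneous harmonic $2$-form of rate $-2$ is invariant under dilations. Integrating by parts over $\{1\leq r\leq2\}$, where the boundary terms cancel, shows that it is closed and coclosed. Since $b_1(\Sigma)=0$, these forms are exactly the pull-backs of the harmonic $2$-forms of $\Sigma$. They have type $(1,1)$ by (H1). The rate $-2$ is a double root of the radial ODE, with solutions $\sigma$ and $\sigma\log r$, so the index jumps there by $2b_2(\Sigma)$. The kernel at weight $-2+\epsilon$ thus has dimension $b_2(\Sigma)$. Crossing the exceptional weights in $(-2,0)$ adds $N$.
\end{proof}

A Stein threefold has $H^2_c(M;\R)\simeq H_4(M;\R)=0$. The closed elements of $\cH(M)$ inject into $H^2(M;\R)$, because exact ones are trivial in $\cA(M)$. So Theorem \ref{thm:A} and Lemma \ref{lem:Hodge} prove all of Theorem \ref{thm:B} except the statement on holonomy.

The Bismut connection of a solution preserves $e^{2\phi}\Omega_0$, so its holonomy lies in $\mathrm{SU}(3)$. A non-flat cone is irreducible by Gallot's theorem, so its holonomy algebra is $\mathfrak{su}(3)$ by Berger's list (cf.\ \cite[\S5.4]{FG}). The cone is real analytic, so this algebra is spanned by finitely many values of the curvature and its covariant derivatives at one point. Under rescaling, the Bismut connection of an AC solution converges smoothly to the Levi-Civita connection of $C$. At a distant point, the corresponding values for the Bismut connection therefore span a space of dimension at least $8$. They lie in its holonomy algebra, which must be $\mathfrak{su}(3)$. \qed

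\subsection{Proof of Theorem \ref{thm:C}}

\begin{lemma}\label{lem:conifold}
If $C$ is the conifold, then $N=0$.
\end{lemma}

\begin{proof}
Recall that $C=\{\sum z_j^2=0\}\setminus\{0\}$. Under dilations, both $\sum z_j^2$ and $\Omega_C$ have weight $3$. Consider the normal sequence $0\to T_C\to\mathcal O^4\to\mathcal O\to0$. Since $H^1(C,\mathcal O)=0$, it shows that $H^1(C,T_C)\simeq\C$, with weight $-3$. It also shows that holomorphic vector fields have weights $\geq0$. Contraction with $\Omega_C$ identifies $T_C$ with $\Lambda^{2,0}$. So dilations act trivially on $H^{2,1}_{\pb}(C)$, and holomorphic $2$-forms have weights $\geq3$.

Let $\gamma$ be a homogeneous harmonic real $(1,1)$-form of rate $\lambda\in(-2,0)$. It has weight $m=\lambda+2\in(0,2)$. By (H1) it is primitive and coclosed, hence pluriclosed. The class of $\p\gamma$ in $H^{2,1}_{\pb}(C)$ has non-zero weight, so $\p\gamma=\pb\beta$ for some $(2,0)$-form $\beta$.

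We may take $\beta$ to be homogeneous of weight $m$. Indeed, let $\Phi_s$ be dilation by $e^s$. Then $\frac{d}{ds}(e^{-ms}\Phi_s^*\beta)=e^{-ms}\Phi_s^*\eta$ with $\eta$ holomorphic. This is $O(e^{(3-m)s})$ as $s\to-\infty$, so we can replace $\beta$ by the limit of $e^{-ms}\Phi_s^*\beta$.

Now $\Delta_d\beta=2\pb^*\p\gamma=-2\p\pb^*\gamma=0$, and $\beta$ has rate $\lambda$. So $\beta=0$ by (H1), and $\gamma$ is closed. Therefore $m\gamma=d\xi$ with $\xi=\iota_{r\p_r}\gamma$. The form $\xi$ is coclosed because $\gamma$ is, so it is harmonic. Its rate lies in $(-1,1)$. By (H1) and (H2) it is closed, and so $\gamma=0$.
\end{proof}

The link of the conifold has $b_2(\Sigma)=1$. By Lemmas \ref{lem:Hodge} and \ref{lem:conifold}, $\dim\cA(M)=1$ both for the smoothing and for a small resolution.

Let $M$ be the smoothing. The map $\cA(M)\to H^3(M;\R)$, $[\gamma]\mapsto[d^c\gamma]$, is well defined and linear. It is non-zero, because the solutions $\omega_p$ with $p>p_*$ have non-zero flux and are AC after rescaling \cite[\S5.4]{FG}. So it is an isomorphism. Theorem \ref{thm:A} now gives existence and uniqueness in part (1) when $\phi_\infty=0$. The general case follows because multiplying a solution by $e^{4\phi_\infty/3}$ gives a solution and adds $\phi_\infty$ to its dilaton.

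The group $\mathrm{SO}(4)$ preserves $\omega_0$ and $\Omega_0$ and acts trivially on cohomology. By uniqueness it preserves $\omega$. The smooth invariant solutions are classified in \cite[\S\S2.4, 4.1]{FG} and \cite{PR}. For $\alpha'\neq0$ they are the $\omega_p$, up to the equivalences used there, and the asymptotically conical ones are those with $p>p_*$. Part (2) follows, since every value of $\phi_\infty$ occurs exactly once.

On a small resolution, let $\zeta$ be a cut-off that vanishes on a large ball and equals $1$ near infinity. The form $\omega_0-\frac12\ddb(\zeta r^2)$ is closed, decaying and not exact. Its harmonic representative is thus closed and non-zero, so it spans $\cH(M)$. By Lemma \ref{lem:Hodge}, every AC solution is K\"ahler. \qed

\subsection{Discussion}\label{sec:discussion}

\subsubsection{The hypothesis near $E$}
The closedness of $\hat\omega_t$ near $E$ was used only in Section \ref{sec:E}. Without it, our argument gives uniform estimates on the complement of any neighbourhood of $E$, but no bound on $E$ itself.

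Suppose that $n=3$ and that $E$ is a disjoint union of $(-1,-1)$-curves $E_j$. Then the hypothesis of Theorem \ref{thm:A} can be replaced by the necessary condition $\int_{E_j}(\omega_0+\gamma)>0$ for all $j$. To see this, let $U$ be a standard tubular neighbourhood of $E$, modelled on $\mathcal O(-1)^{\oplus2}$. Then $H^{2,1}_{\pb}(U)=H^{0,2}_{\pb}(U)=0$. Contraction with the Euler field shows that every holomorphic $3$-form on $U$ is the differential of a holomorphic $2$-form. So $\p\gamma=\pb\eta$ with $\p\eta=0$, and $\eta$ is $\p$-exact. By \eqref{eq:gT}, $\gamma+Da$ is closed on $U$ for a suitable $a$. A closed $(1,1)$-form with positive integral on each $E_j$ becomes positive near $E$ after adding some $\ddb f$. Cutting off $a$ and $f$ gives a representative to which Theorem \ref{thm:A} applies.

\subsubsection{Bismut--Hermitian--Einstein metrics}
Our uniqueness statements apply to all pluriclosed metrics $\omega$ with $\omega-\omega_0$ decaying and vanishing Bismut Ricci form. Indeed, that form is $\pm d\xi_{\cE(\omega)}$, and $b_1(M)=0$. So its vanishing gives $\cE(\omega)=i\p s$ for a real function $s$, which has a limit at infinity. By \eqref{eq:Bianchi} the function $s$ is harmonic, hence constant. Thus $\omega$ solves \eqref{eq:IIB}.

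\subsubsection{Higher dimensions}
Theorem \ref{thm:A} holds for all $n\geq3$, but the identification of $\cA(M)$ with $\cH(M)$ is special to $n=3$. We do not know an example with $n\geq4$ in which $\cA(M)$ contains a class with no closed representative.

\end{document}
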